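\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Hyp}{\mathbf{H}^2}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Wave maps with random supercritical perturbations]{Global regularity of wave maps from $\R^{3+1}$ to $\Hyp$ under random supercritical perturbations}
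\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that wave maps from $\R^{3+1}$ to the hyperbolic plane with small $\dot H^{3/2}$-norm remain globally regular, with high probability, when one adds to the data a Gaussian field which is small only in $H^s$, for any $s>\frac12$. The perturbed data may have arbitrarily large critical norm and energy. The same holds near every large solution which disperses. The accompanying decay estimate fails at $s=\frac12$. The proof combines a cubic form of the equation on the Einstein cylinder with Gaussian concentration.
\end{abstract}

\maketitle

\section{Introduction}

Wave maps from Minkowski space to a Riemannian manifold are the critical points of the action $\int\langle\partial_\alpha u,\partial^\alpha u\rangle$. Our target is the hyperbolic plane $\Hyp$, realized as the unit disc in $\C$ with metric $4(1-|u|^2)^{-2}|du|^2$. For $u:\R^{3+1}\to\Hyp$ the equation reads
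\begin{equation}\label{WM}
(1-|u|^2)\Box u+2\bar u\,Q(u,u)=0,\qquad \Box=\partial_t^2-\Delta,\quad Q(u,u)=(\partial_tu)^2-\sum_{i=1}^3(\partial_iu)^2 .
\end{equation}
We write $u[t]=(u(t),\partial_tu(t))$. Data which are constant outside a compact set are normalized by an isometry so that they vanish there.

The space $\dot H^{3/2}\times\dot H^{1/2}$ is invariant under the scaling of \eqref{WM}. Klainerman and Machedon \cite{KM} proved local well-posedness above this regularity. At the critical regularity, Tao \cite{Tao} proved global regularity for small data with values in a sphere. Other targets were treated in high dimensions in \cite{KR,SS}. Krieger \cite{Kr} settled the present case: smooth compactly supported data have a global smooth evolution provided that
\begin{equation}\label{small}
\|\phi\|_{\dot H^{1/2}(\R^3)}<\epsilon_0,
\end{equation}
where $\phi$ denotes the components of $\partial_{t,x}u|_{t=0}$ in the standard orthonormal frame of the half-plane model. Tataru \cite{Ta} then obtained small data well-posedness in the critical space for general targets.

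In two space dimensions the smallness can be dropped for the target $\Hyp$ \cite{KS,ST}. In three dimensions the energy is supercritical, and global solutions of large critical norm have been found for structured data. Examples are perturbations of maps into a geodesic \cite{Si}, short pulses \cite{MPY}, and equivariant maps into spheres \cite{CK,BD}. By scaling, a theorem for \emph{all} data which are small in $H^s\times H^{s-1}$, for some $s<\frac32$, would give global regularity for data of any size. In higher dimensions negative curvature is known not to rule out blow-up \cite{CST,Wei}.

It is therefore natural to ask whether a supercritical smallness condition suffices for \emph{most} data, in the spirit of Bourgain \cite{Bo} and Burq and Tzvetkov \cite{BT}. The closest earlier work known to us is that of Burq and Krieger \cite{BK}, who proved global existence for small supercritical random data for a model equation of wave maps type on $\R^{3+1}$. Random data for derivative wave equations were also studied in \cite{CCMNS,Br}, and for the Maxwell--Klein--Gordon system in \cite{KLS}. Bringmann, L\"uhrmann and Staffilani \cite{BLS} treated wave maps on $\R^{1+1}$ with Brownian data. They also showed that H\"older regularity $\frac12$ is the threshold for the deterministic iteration in that dimension.

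In this paper we answer the question for \eqref{WM}, globally in time and down to one full derivative below scaling. Several of our tools are borrowed. The conformal method is due to Christodoulou \cite{Ch}, and was used with random data by de Suzzoni \cite{dS}. Norms which measure the distance to the light cone go back, for wave maps, to \cite{KM}. Conditioning on low frequencies is a device of \cite{Br,DNY}. Replacing diagram expansions by a Gaussian functional inequality and a linearized estimate is the idea behind the spectral gap method for singular SPDEs \cite{LOTT}. We apply concentration directly to the Picard iterates, and control their conditional means by averaging over rotations of the high frequencies.

We now describe the random data. Fix $R_0>0$. A \emph{symbol of regularity $s$} is a pair $a=(a_0,a_1)$ of smooth functions $a_j(x,\zeta):\R^3\times\R^3\to\C^4$, vanishing for $|x|\ge R_0$, for which all the seminorms
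\[
|a|_{s,k}=\max_{j=0,1}\ \max_{|\alpha|+|\beta|\le k}\ \sup_{x,\zeta}\ \jb{\zeta}^{s+\frac32-j+|\beta|}\,|\partial_x^\alpha\partial_\zeta^\beta a_j(x,\zeta)|
\]
are finite. With $\xi$ an $\R^4$-valued white noise on $\R^3$, we put
\begin{equation}\label{data}
g=(g_0,g_1),\qquad g_j=a_j(x,D)\cdot\xi .
\end{equation}
Then $g$ is compactly supported and lies almost surely in $H^{s'}\times H^{s'-1}$ for all $s'<s$. It is smooth if $a$ decreases rapidly in $\zeta$. Finally let $r=|x|$ and
\[
\Omega=2\jb{t+r}^{-1}\jb{t-r}^{-1}.
\]
We denote by $\cO$ the image of $\R^{3+1}$ in $\R\times S^3$ under the Penrose map (Section \ref{sec:penrose}). H\"older norms on $\cO$ refer to the product Riemannian metric.

\begin{theorem}\label{main}
There is $\epsilon_0>0$, and for each $s>\frac12$ an integer $k$, with the following property. Let $f$ be smooth compactly supported data such that either
\begin{itemize}
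\item[(a)] $f$ satisfies \eqref{small}, or
\item[(b)] $f$, of any size, has a global smooth evolution whose gradient lies in $L^2_tL^6_x(\R^{3+1})$.
\end{itemize}
Let $u_*$ be the evolution of $f$. There are $c,C,\eta_0>0$, depending on $s,R_0,f$, such that if $|a|_{s,k}\le\epsilon$ and $0<\eta\le\eta_0$, then the following holds outside an event of probability at most $C\exp(-c\eta^2/\epsilon^2)$.
\begin{itemize}
\item[(i)] If $g$ is smooth, then \eqref{WM} has a global smooth solution $u$ with $u[0]=f+g$, and
\begin{equation}\label{decay}
\|(u-u_*)/\Omega\|_{C^{1/2}(\cO)}\le\eta .
\end{equation}
In particular $|u|\le C\jb{t+r}^{-1}\jb{t-r}^{-1}$.
\item[(ii)] In general, there are global smooth wave maps whose data converge to $f+g$ in $H^{s'}\times H^{s'-1}$ for all $s'<s$, and which converge uniformly on $\R^{3+1}$ to a map $u$ satisfying \eqref{decay}.
\end{itemize}
\end{theorem}

The case $a=0$ is Krieger's theorem, with sharp decay added; the critical theory of \cite{Ta} is an input to case (a). Case (b) includes all maps $\tanh(\varphi/2)$ with $\varphi$ a real free wave with smooth compactly supported data.

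Every dyadic profile which is small in $H^s\times H^{s-1}$ is admissible for $g$. Indeed, let $\beta_K(\zeta)\ge0$ be an inhomogeneous Littlewood--Paley partition, let $\chi$ be a cutoff, and let $(h_0,h_1)$ be any pair of functions. Choose the components of $a_j$ to be fixed multiples of
\[
\chi(x)\sum_K K^{-3/2}\|\beta_K(D)h_j\|_{L^2}\,\beta_K(\zeta).
\]
Then $|a|_{s,k}\lesssim\|(h_0,h_1)\|_{H^s\times H^{s-1}}$, while $\E\|g_j\|_{H^\sigma}^2\sim_\sigma\|h_j\|_{H^\sigma}^2$ for every $\sigma$. For a single block at frequency $K$, the data $g$ are smooth with $\dot H^{3/2}$-norm of order $\epsilon K^{3/2-s}$ and energy of order $\epsilon^2K^{2-2s}$. The probability in the theorem does not depend on $K$.

The range of $s$ in Theorem \ref{main} is optimal, already for $f=0$.

\begin{theorem}\label{sharp}
Let $k\in\mathbf N$, $\epsilon,p,\vartheta\in(0,1)$ and $H<\infty$. There is a symbol $a$, rapidly decreasing in $\zeta$, with $|a|_{1/2,k}\le\epsilon$ and the following property. With probability at least $1-p$, there is no global smooth wave map with $u[0]=g$ and $\|u/\Omega\|_{C^\vartheta(\cO)}\le H$.
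\end{theorem}

Three things are not proved here. First, the constants in Theorem \ref{main} depend on $f$, and not only on its critical norm. Second, Theorem \ref{sharp} shows that \eqref{decay} fails; it does not assert blow-up. Third, the counterexample is circularly polarized. For unpolarized laws the scaling heuristic of \cite{DNY} suggests that one could go down to $s>\frac14$, and we have no result in that range.

\section{Outline of the argument}

\subsection{A cubic form of the equation}
Since $2Q(u,u)=\Box(u^2)-2u\Box u$, equation \eqref{WM} is equivalent to
\begin{equation}\label{cubic}
\Box u=\bar u\,\big(3u\Box u-\Box(u^2)\big).
\end{equation}
The nonlinearity is now a polynomial, and the only differential operator in it is $\Box$.

\subsection{Passing to the Einstein cylinder}\label{sec:penrose}
Let $\theta\in[0,\pi]$ be the polar angle on $S^3$. The Penrose map keeps the direction $x/r$ and is given by $T\pm\theta=2\arctan(t\pm r)$. It identifies $\R^{3+1}$ with $\cO=\{|T|+\theta<\pi\}$. The metric of the cylinder is $\Omega^2$ times the Minkowski metric, and
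\[
\Omega=\cos T+\cos\theta,\qquad \Box(\Omega v)=\Omega^3\cL v,\qquad \cL=\partial_T^2+\Lambda^2,\quad\Lambda=\sqrt{1-\Delta_{S^3}};
\]
see \cite{Ch}. For $u=\Omega v$, equation \eqref{cubic} becomes
\begin{equation}\label{cyl}
\cL v=\cT(v,v,v),\qquad \cT(v_1,v_2,v_3)=\Omega\bar v_1\big(3\Omega v_2\,\cL v_3-\cL(\Omega v_2v_3)\big).
\end{equation}
The data at $T=0$ are $(\Omega_0^{-1}u,\Omega_0^{-2}\partial_tu)|_{t=0}$, where $\Omega_0=2\jb{r}^{-2}$.

\subsection{Subtracting the background}
The following fact is proved in Section \ref{sec:background}.

\begin{proposition}\label{regular}
If $\epsilon_0$ is small, then \textup{(a)} implies \textup{(b)}. Under \textup{(b)} we have $\sup|u_*|<1$, and $v_*=u_*/\Omega$ extends to a smooth function on $\R\times S^3$.
\end{proposition}

We cut off $v_*$ outside a small neighbourhood of $\overline\cO$, so that $\sup|\Omega v_*|<1$, and regard it as a function on
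\[
\mathbb M=(\R/4\pi\mathbf Z)\times S^3 .
\]
Put $v=v_*+w$. The part of $\cT(v,v,v)$ which is linear in $w$ equals $|\Omega v_*|^2\cL w$ plus terms of order at most one. Hence, on $\cO$, \eqref{cyl} is equivalent to
\begin{equation}\label{weq}
\cL w=Bw+a_*\cT_2(w,w)+a_*\cT(w,w,w).
\end{equation}
Here $a_*=(1-|\Omega v_*|^2)^{-1}$, $B$ is a real-linear first order operator with smooth coefficients, and
\[
\cT_2(w_1,w_2)=\cT(v_*,w_1,w_2)+\cT(w_1,v_*,w_2)+\cT(w_1,w_2,v_*).
\]
We shall solve \eqref{weq} on the whole slab $|T|<4$.

\subsection{The bootstrap scheme}
We use two norms. The norm $X$ is based on $L^2(S^3)$ and has the strength of $H^{1/2}$. The norm $Y$ is based on $L^\infty$ and is slightly stronger than $C^{1/2}$. As long as the Picard iterates of \eqref{weq} are small in $Y$, they converge in $X$ and are Lipschitz functions of the noise with values in $X$. This part is deterministic.

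To recover the $Y$-bound at spatial frequency $K$, we must beat the factor $K^{3/2}$ in Bernstein's inequality. Split the noise at a frequency $\mu$ slightly below $K$. The value of an iterate at a point depends on the high part of the noise with a Lipschitz constant which gains $\mu^{-3/2-\delta}$. By Gaussian concentration, this value is therefore close to its average over all rotations of the high part. The average is negligible, because it varies in space only on the scale $\mu^{-1}$, whereas it has frequency $K\gg\mu$.

This argument needs the $Y$-bound for the rotated noises as well. We therefore bootstrap that bound simultaneously for all independent rotations of the dyadic blocks of the noise.

\section{Technical preparations}

Decreasing $s$ only weakens the hypothesis on $a$. We may thus write $s=\frac12+3\delta$ with $0<\delta\le\frac1{10}$. We put $\kappa=\delta^2/24$ and fix an even integer $\nu\ge10/\delta$. Implicit constants may depend on $\delta$, $R_0$ and $f$. The letters $K,M,\mu,d$ denote dyadic integers $\ge1$.

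\subsection*{Cells}
We view $S^3$ as the group of unit quaternions with its Haar probability measure. For $y\in S^3$ let $\tau_yh(\omega)=h(y\omega)$. Let $E_n$, $n\ge1$, be the eigenspace $\Lambda=n$. It consists of the spherical harmonics of degree $n-1$ and has dimension $n^2$. By the Clebsch--Gordan rule,
\begin{equation}\label{CG}
E_n\cdot E_{n'}\subset\bigoplus_{|n-n'|<n''<n+n'}E_{n''}.
\end{equation}
Let $P_K$ be the orthogonal projection onto $K\le n<2K$. A function on $\mathbb M$ has a spectrum consisting of pairs $(\tau,n)$, where $\tau\in\frac12\mathbf Z$ is the time frequency. The symbol of $\cL$ is $n^2-\tau^2$.

Fix an even smooth $\beta$ with $0\le\beta\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
q_{\le M}=1-\Big(1-\beta\big(\tfrac{\tau-n}M\big)\Big)\Big(1-\beta\big(\tfrac{\tau+n}M\big)\Big),\qquad q_1=q_{\le1},\qquad q_M=q_{\le M}-q_{\le M/2}\quad(M\ge2).
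\]
The \emph{cell} $\cc=(K,M)$ is the set where $K\le n<2K$ and $M/2\le\big||\tau|-n\big|\le2M$; the lower bound $M/2$ is omitted when $M=1$. Let $\Pi_\cc$ be the multiplier $q_MP_K$. Then $\sum_\cc\Pi_\cc=1$, and each $\Pi_\cc$ commutes with all $\tau_y$ and with complex conjugation. To a cell we attach the weights
\[
\lambda=K+M,\qquad \rho=M\lambda .
\]
On $\cc$ we have $|\tau|+n\sim\lambda$ and $1+\big||\tau|-n\big|\sim M$. Note that $\lambda^2\le2K\rho$.

\subsection*{Elementary inequalities}
An unlabelled norm $\|\cdot\|$ is that of $L^\infty_TL^2(S^3)$. Suppose that a symbol $m(\tau,n)$ is supported, for each $n$, in a set of real $\tau$ of measure $O(M)$, and that $|\partial_\tau^jm|\lesssim M^{-j}$ for $j\le2$. Its kernel in time is then $O(M(1+M|T|)^{-2})$, uniformly in $n$. By Minkowski's inequality the multiplier is bounded for $\|\cdot\|$. In particular the $\Pi_\cc$ are uniformly bounded. Applying the same remark with a slightly enlarged cutoff, we find that if $h$ has spectrum in $\cc$, then
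\begin{equation}\label{cell}
\|\partial_Th\|\lesssim\lambda\|h\|,\qquad\|\cL h\|\lesssim\rho\|h\|,\qquad \|\cL^{-1}h\|\lesssim\rho^{-1}\|h\|\quad\text{if }M\ge2 .
\end{equation}
For such $h$ we also have Bernstein's inequalities
\begin{equation}\label{bern}
\|h\|_{L^\infty}\lesssim K^{3/2}\|h\|,\qquad\|\nabla_{T,\omega}h\|_{L^\infty}\lesssim\lambda\|h\|_{L^\infty}.
\end{equation}
The first follows from $\dim E_n=n^2$. The second holds because $h$ is a trigonometric polynomial in $T$ and on every great circle.

\subsection*{The spaces}
For $\alpha\in\{0,\delta\}$ define
\begin{gather*}
\|w\|_{X^\alpha}=\sum_\cc\rho^{1/2}\lambda^\alpha\|\Pi_\cc w\|,\qquad
\|w\|_{N^\alpha}=\sum_\cc\rho^{-1/2}\lambda^\alpha\|\Pi_\cc w\|,\\
|w|_\cc=\|\Pi_\cc w\|_{L^\infty}+\rho^{-1}\|\cL\Pi_\cc w\|_{L^\infty},\qquad
\|w\|_Y=\sum_\cc\rho^{1/2}\lambda^\kappa|w|_\cc ,
\end{gather*}
and write $X=X^0$, $N=N^0$. These are Banach spaces of distributions on $\mathbb M$, on which the $\tau_y$ act isometrically. By \eqref{cell} and \eqref{bern},
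\[
C^\infty\subset Y\subset X\cap C^{1/2},\qquad X\subset C_TH^{1/2}\cap C^1_TH^{-1/2},\qquad\cL:X\to N,
\]
and
\begin{equation}\label{XtoY}
|w|_\cc\lesssim K^{3/2}\rho^{-1/2}\lambda^{-\alpha}\|w\|_{X^\alpha}.
\end{equation}
In particular the $Y$-norm is lower semicontinuous on $X$.

Fix $\psi\in C_c^\infty(-2\pi,2\pi)$ equal to $1$ on $[-4,4]$, and set
\[
\cS(h_0,h_1)=\psi(T)\Big(\cos(T\Lambda)h_0+\frac{\sin(T\Lambda)}\Lambda h_1\Big),\qquad
\cI h=\psi(T)\int_0^T\frac{\sin((T-T')\Lambda)}{\Lambda}h(T')\,dT' .
\]
The space of data is $\mathcal D=H^{1/2+2\delta}(S^3)\times H^{-1/2+2\delta}(S^3)$.

\subsection*{The key estimates}
The next three statements are proved in Section \ref{sec:tech}.

\begin{proposition}\label{linear}
For $\alpha\in\{0,\delta\}$, the operators $\cS:\mathcal D\to X^\alpha$ and $\cI:N^\alpha\to X^\alpha$ are bounded, and $1-\cI B$ has a bounded inverse $\cG$ on $X^\alpha$. The map $y\mapsto\cG_y=\tau_y\cG\tau_y^{-1}$ is smooth in the operator norm of $X$.
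\end{proposition}

We define the real-multilinear maps
\[
\cN_2=\cG\cI(a_*\cT_2),\qquad\cN_3=\cG\cI(a_*\cT),\qquad\cN(w)=\cN_2(w,w)+\cN_3(w,w,w).
\]
For arguments in $Y$, the products are defined by expanding every factor into cells.

\begin{proposition}\label{multi}
These expansions converge absolutely, and for $j=2,3$ and every $l\le j$,
\begin{align}
\|\cN_j(w_1,\dots,w_j)\|_X&\lesssim\|w_l\|_X\prod_{l'\ne l}\|w_{l'}\|_Y,\label{M1}\\
\|\cN_j(w,\dots,w)\|_{X^\delta}&\lesssim\|w\|_{X^\delta}\|w\|_Y^{j-1}.\label{M2}
\end{align}
The conjugates $\cN_{j,y}=\tau_y\cN_j(\tau_y^{-1}\cdot,\dots,\tau_y^{-1}\cdot)$ depend smoothly on $y$, in the norm given by the best constant in \eqref{M1}.
\end{proposition}

A solution $w\in Y$ of
\begin{equation}\label{fixed}
w=\cG\cS h+\cN(w)
\end{equation}
thus solves \eqref{weq} on $|T|<4$, with data $h$.

The last statement says that small solutions inherit smooth dependence on a parameter $y\in S^3$. We write $\cN_y=\tau_y\circ\cN\circ\tau_y^{-1}$. Let $\Lambda_y$ denote $\Lambda$ acting in the variable $y$, and let $\cV_d=\beta(\Lambda_y/d)$.

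\begin{lemma}\label{param}
There is $\epsilon_*>0$ with the following property. Let $F:S^3\to X$ be of class $C^\nu$, and let $U^0=0$ and $U^{i+1}(y)=F(y)+\cN_y(U^i(y))$. Suppose that for all $y$ and all $i\le m$,
\[
\|\Lambda_y^\nu F(y)\|_X\le\Gamma_0\mu^\nu,\qquad\|U^{i}(y)\|_Y\le\epsilon_*,\qquad\|U^{i+1}(y)\|_X\le\Gamma_0 .
\]
Then $\sup_y\|(1-\cV_d)U^{m+1}(y)\|_X\lesssim\Gamma_0(\mu/d)^\nu$ for all $d$, uniformly in $m$, $\mu$ and $\Gamma_0$.
\end{lemma}

From probability we need only Gaussian concentration \cite{Le}. If $h$ is an $L$-Lipschitz function of a standard Gaussian vector of any dimension, then
\begin{equation}\label{gauss}
\|h-\E h\|_{L^p}\lesssim L\sqrt p\qquad(p\ge2).
\end{equation}
Such moment bounds are equivalent to tail bounds of the form $C\exp(-ct^2/L^2)$.

\section{Proof of Theorem \ref{main}}

\subsection{The noise on the sphere}
Multiplication by a constant times $\Omega_0^{3/2}$ is unitary from $L^2(S^3)$ to $L^2(\R^3)$, and so identifies the two white noises. From now on $\xi$ is white noise on $S^3$. The data for $w$ are $A\xi$, where
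\[
A=(\Omega_0^{-1}a_0(x,D),\ \Omega_0^{-2}a_1(x,D))\circ\mathrm{const}\cdot\Omega_0^{3/2}.
\]
The kernel $k_j(x,x')$ of $a_j(x,D)$ is supported in $|x|\le R_0$. For $|x'|\ge2R_0$ it is smooth and rapidly decreasing with all its derivatives. Hence the components of $A$ are pseudodifferential operators on $S^3$ of orders $j-s-\frac32$, and each of their seminorms is bounded by some $|a|_{s,k}$.

The $y$-derivatives of $A_y=\tau_yA\tau_y^{-1}$ along the invariant vector fields are conjugates of iterated commutators of $A$ with smooth vector fields. These commutators are pseudodifferential operators of the same orders. Put $\cH=H^{-3/2-\delta}(S^3;\R^4)$. By the Sobolev mapping properties of such operators, we can choose $k=k(s)$ so that $y\mapsto A_y$ is smooth and
\begin{equation}\label{A}
\|\nabla_y^jA_y\|_{\cH\to\mathcal D}\lesssim\epsilon,\qquad0\le j\le\nu .
\end{equation}

\subsection{The iteration}
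Let $w^0=0$ and $w^{i+1}(\xi)=\cG\cS A\xi+\cN(w^i(\xi))$, for as long as $w^i(\xi)\in Y$. Let $b=\eta/\epsilon$; we may assume $b\ge1$, since otherwise the probability bound is trivial. For a constant $C_1$ to be chosen below, define
\[
\cE_m=\big\{\xi:\ \|\xi\|_{H^{-3/2-\delta/2}}\le b,\quad\|w^i(\xi)\|_Y\le C_1\eta\ \text{ for }0\le i\le m\big\}.
\]
White noise lies almost surely in $H^{-3/2-\delta/2}$, with Gaussian tails. Therefore
\begin{equation}\label{E0}
\Prob(\xi\notin\cE_0)\le Ce^{-cb^2}.
\end{equation}

We assume throughout that $C_1\eta$ is below a fixed small constant. All implicit constants below are then independent of $C_1$, $\eta$ and $m$. By \eqref{A} and Propositions \ref{linear} and \ref{multi}, induction on $i$ gives, for $\xi,\xi'\in\cE_m$ and $i\le m$,
\begin{align}
\|w^{i+1}(\xi)\|_{X^\delta}&\lesssim\eta,\label{it1}\\
\|w^{i+1}(\xi)-w^i(\xi)\|_X&\lesssim2^{-i}\eta,\label{it2}\\
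\|w^{i+1}(\xi)-w^{i+1}(\xi')\|_X&\lesssim\epsilon\|\xi-\xi'\|_\cH .\label{it3}
\end{align}
By \eqref{it3} and lower semicontinuity, each $\cE_m$ is closed in $\cH$.

Let $\Gamma$ be the set of operators $\gamma=\sum_K\gamma_KP_K$, where each $\gamma_K$ is either a rotation $\tau_y$ or zero. It is a semigroup of contractions on every Sobolev space, and it contains the identity. Put
\[
\cE_m^*=\{\xi:\ \gamma\xi\in\cE_m\text{ for all }\gamma\in\Gamma\}.
\]
These sets are closed, decreasing in $m$, and mapped into themselves by $\Gamma$. Also $\cE_0^*=\cE_0$. The theorem will follow from the next statement.

\begin{proposition}\label{boot}
One can choose $C_1$ so that, for all sufficiently small $\eta$,
\[
\Prob\big(\xi\in\cE_m^*\text{ for all }m\big)\ge1-Ce^{-cb^2}.
\]
\end{proposition}

To prove it we bound $|w^{m+1}|_\cc$ on $\cE_m^*$ for each cell $\cc=(K,M)$. If $K\le\lambda^{\delta/3}$, then \eqref{XtoY} and \eqref{it1} already give
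\begin{equation}\label{goal}
|w^{m+1}(\gamma\xi)|_\cc\lesssim\eta\,\rho^{-1/2}\lambda^{-2\kappa}\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
In the next two subsections we fix $m$ and a cell with $K>\lambda^{\delta/3}$; in particular $K\ge2$. Let $\mu$ be the largest dyadic integer with $\mu\le K^{1-\delta/4}$. Fix a point $(T,\omega)\in\mathbb M$, and let $\ell(w)$ be either $(\Pi_\cc w)(T,\omega)$ or $\rho^{-1}(\cL\Pi_\cc w)(T,\omega)$. We study the function
\[
h(\xi)=\ell(w^{m+1}(\xi)),\qquad\xi\in\cE_m .
\]

\subsection{The average over rotations}
Let $P_{<\mu}=\sum_{K'<\mu}P_{K'}$ and $P_{\ge\mu}=1-P_{<\mu}$. Put $O_y=P_{<\mu}+\tau_y^{-1}P_{\ge\mu}$, which belongs to $\Gamma$.

\begin{lemma}\label{mean}
If $\xi\in\cE_m^*$, then $\big|\int_{S^3}h(O_y\xi)\,dy\big|\lesssim\eta\rho^{-1/2}K^{-1}$.
\end{lemma}

\begin{proof}
The functions $U^i(y)=\tau_yw^i(O_y\xi)$ satisfy the recursion of Lemma \ref{param} with
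\[
F(y)=\cG_y\cS A_y\big(\tau_yP_{<\mu}\xi+P_{\ge\mu}\xi\big).
\]
The high frequencies of $\xi$ are not rotated in this formula. By \eqref{A} and Proposition \ref{linear} we therefore have $\|\Lambda_y^\nu F\|_X\lesssim\eta\mu^\nu$. The other hypotheses of Lemma \ref{param} hold with $\Gamma_0\sim\eta$, because $O_y\xi\in\cE_m$ for every $y$. Hence
\begin{equation}\label{tail}
\sup_y\|(1-\cV_{K/2})U^{m+1}(y)\|_X\lesssim\eta(\mu/K)^\nu\le\eta K^{-5/2}.
\end{equation}

Now $h(O_y\xi)=\ell(\tau_y^{-1}U^{m+1}(y))$. For fixed $w\in X$, the function $y\mapsto\ell(\tau_y^{-1}w)$ lies in $\bigoplus_{n\ge K}E_n$, since $y\mapsto y^{-1}\omega$ is an isometry of $S^3$. On the other hand, $\cV_{K/2}U^{m+1}$ is a finite sum $\sum_lp_l(y)w_l$ with $w_l\in X$ and $p_l\in\bigoplus_{n<K}E_n$. By orthogonality it contributes nothing to the integral. The remainder is bounded by \eqref{tail} and \eqref{XtoY}.
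\end{proof}

\subsection{Concentration}

\begin{lemma}\label{conc}
There is $C_2$ such that, for each fixed $\gamma\in\Gamma$,
\[
\Prob\Big(\xi\in\cE_m^*,\ |h(\gamma\xi)|>C_2\eta\rho^{-1/2}K^{-\delta/4}\Big)\le C\exp(-cb^2K^{\delta/2}).
\]
\end{lemma}

\begin{proof}
By \eqref{it3} and \eqref{XtoY}, $h$ is Lipschitz on $\cE_m\subset\cH$ with constant $O(\epsilon K^{3/2}\rho^{-1/2})$. Extend its real and imaginary parts to all of $\cH$ with the same Lipschitz constant, and call the extension $\tilde h$. We have $\|P_{\ge\mu}\xi'\|_\cH\le\mu^{-3/2-\delta}\|\xi'\|_{L^2}$. As a function of $P_{\ge\mu}\xi$, the function $\tilde h(\gamma\xi)$ is therefore Lipschitz for the $L^2$-norm with constant
\[
L\lesssim\epsilon\rho^{-1/2}K^{3/2}\mu^{-3/2-\delta}\lesssim\epsilon\rho^{-1/2}K^{-\delta/2}.
\]
Let $\bar h$ be the conditional expectation of $\tilde h(\gamma\xi)$ given $P_{<\mu}\xi$. Apply \eqref{gauss} conditionally, first to finitely many modes and then passing to the limit in $\cH$. This gives $\|\tilde h(\gamma\xi)-\bar h\|_{L^p}\lesssim L\sqrt p$.

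Each dyadic block of $\gamma\xi$ is either zero or a standard Gaussian vector, and the blocks are independent. Hence $O_y\gamma\xi$ has the same conditional law as $\gamma\xi$, given $P_{<\mu}\xi$. It follows that $\|\tilde h(O_y\gamma\xi)-\bar h\|_{L^p}\lesssim L\sqrt p$ for every $y$, with the same $\bar h$. Minkowski's inequality yields
\[
\Big\|\tilde h(\gamma\xi)-\int\tilde h(O_y\gamma\xi)\,dy\Big\|_{L^p}\lesssim L\sqrt p .
\]
So this difference exceeds $\eta\rho^{-1/2}K^{-\delta/4}$ with probability at most $C\exp(-cb^2K^{\delta/2})$. If $\xi\in\cE_m^*$, then also $\gamma\xi\in\cE_m^*$. In that case $\tilde h=h$ at all the points involved, and Lemma \ref{mean} bounds the integral.
\end{proof}

\subsection{Proof of Proposition \ref{boot}}
For a cell with $K>\lambda^{\delta/3}$, we reduce \eqref{goal} to finitely many events.

\emph{The point.} By \eqref{bern}, $|w|_\cc$ is bounded by a constant times the maximum of $|\ell(w)|$ over a net of $O(\lambda^4)$ points and the two choices of $\ell$.

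\emph{The operator $\gamma$.} Let $J=\lambda^{4/\delta}$. For $\xi\in\cE_0$, the blocks above frequency $J$ have $\cH$-norm $O(b\lambda^{-2})$ in total. For the remaining blocks we use
\[
\|(\tau_y-\tau_{y'})P_{K'}\|_{L^2\to L^2}\lesssim K'\,\mathrm{dist}(y,y'),
\]
and a net in $S^3$ of mesh $J^{-1}\lambda^{-2}$. We obtain a subset $\Gamma_\cc\subset\Gamma$ with at most $\exp(C\log^2\lambda)$ elements and the following property. For each $\gamma\in\Gamma$ there is $\gamma'\in\Gamma_\cc$ with $\|\gamma\xi-\gamma'\xi\|_\cH\lesssim b\lambda^{-2}$ for all $\xi\in\cE_0$. If $\xi\in\cE_m^*$, then \eqref{it3} and \eqref{XtoY} give
\[
|w^{m+1}(\gamma\xi)-w^{m+1}(\gamma'\xi)|_\cc\lesssim\eta\rho^{-1/2}\lambda^{-1/2}.
\]

\emph{The step $m$.} Let $m_\cc=\lceil2\log_2\lambda\rceil$. If $m>m_\cc$ and $\xi\in\cE_m^*$, then \eqref{it2} and \eqref{XtoY} give
\[
|w^{m+1}(\gamma\xi)-w^{m_\cc+1}(\gamma\xi)|_\cc\lesssim\eta\rho^{-1/2}\lambda^{-1/2}.
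\]

Let $\mathcal X$ be the union of the events in Lemma \ref{conc}. The union runs over all cells with $K>\lambda^{\delta/3}$, all $m\le m_\cc$, all $\gamma\in\Gamma_\cc$, and all $\ell$ attached to the net of points. Since $b\ge1$,
\[
\Prob(\mathcal X)\lesssim\sum_\cc\exp\big(C\log^2\lambda-cb^2\lambda^{\delta^2/6}\big)\lesssim e^{-cb^2/2}.
\]
Suppose that $\xi\in\cE_m^*\setminus\mathcal X$. For the cells just considered we have $K^{-\delta/4}\le\lambda^{-2\kappa}$. Hence \eqref{goal} holds for every cell, and summing it gives
\[
\|w^{m+1}(\gamma\xi)\|_Y\le C_3\eta\qquad\text{for all }\gamma\in\Gamma,
\]
with $C_3$ independent of $C_1$. We choose $C_1=C_3$, and then $\eta$ small. It follows that $\xi\in\cE_{m+1}^*$. By induction, $\cE_0\setminus\mathcal X$ is contained in every $\cE_m^*$. Together with \eqref{E0} this proves the proposition. \qed

\subsection{Conclusion}
Let $\xi\in\bigcap_m\cE_m^*$. By \eqref{it2}, the iterates converge in $X$ to a limit $w=w(\xi)$, and $\|w\|_Y\le C_1\eta$. By \eqref{M1}, $w$ solves \eqref{fixed} with $h=A\xi$. It is the only solution in this ball of $Y$, so it depends on $\xi$ only through $g$. Put $u=\Omega(v_*+w)$ on $\cO$. Then $\sup|u|<1$ for small $\eta$. Since $Y\subset C^{1/2}$, we obtain \eqref{decay} after replacing $\eta$ by a constant multiple.

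Suppose that $g$ is smooth. Apply Lemma \ref{param} with $\mu=1$ to $U^i(y)=\tau_yw^i$ and $F(y)=\cG_y\cS\tau_yA\xi$. The constant $\Gamma_0$ is finite, though it need not be small. The operator $\cV_d$ acts on $y\mapsto\tau_yw^i$ as $\beta(\Lambda/d)$ acts on $w^i$. Letting $i\to\infty$, we get $\|P_Kw\|_X\lesssim\Gamma_0K^{-\nu}$. Thus $w\in C_TH^{\nu-1}\cap C^1_TH^{\nu-2}$, and its expansion into cells converges in $C^1(\mathbb M)$.

The products in \eqref{weq} therefore have their usual meaning as distributions, and $v=v_*+w$ solves \eqref{cyl} on $\cO$. That equation expresses $(1-|u|^2)\cL v$ as a smooth function of the point, $v$ and $\nabla v$. Hence $v\in C^2(\cO)$, and $u$ is a global $C^2$ solution of \eqref{WM} with smooth compactly supported data. By the classical uniqueness and continuation theorems for semilinear wave equations \cite{So}, $u$ is smooth. This proves (i).

For (ii), note that the truncations $P_{<J}$, $J$ dyadic, belong to $\Gamma$. So $P_{<J}\xi\in\bigcap_m\cE_m^*$ for all $J$. The data $AP_{<J}\xi$ are smooth and supported in $|x|\le R_0$, and almost surely they converge to $A\xi$ in the stated spaces. By the preceding two paragraphs they give global smooth wave maps. By \eqref{it3}, $w(P_{<J}\xi)\to w(\xi)$ in $X$. The sequence is bounded in $C^{1/2}$, so the convergence is uniform. \qed

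\section{Proof of Theorem \ref{sharp}}

The Killing fields $z-\bar zu^2$, $z\in\C$, of the disc give the conserved quantity
\[
\mathcal K=\int_{\R^3}\big(\Phi(u)\,\partial_tu-\Psi(u)\,\partial_t\bar u\big)\,dx,\qquad\Phi(u)=(1-|u|^2)^{-2},\quad\Psi(u)=u^2\Phi(u).
\]
We show that the H\"older bound controls $\mathcal K$, and that $\mathcal K$ can be made large.

\begin{lemma}\label{charge}
If $u$ is a global smooth wave map with data supported in $r\le R_0$, and $\|u/\Omega\|_{C^\vartheta(\cO)}\le H$, then $|\mathcal K|\le C(\vartheta,R_0)H$.
\end{lemma}

\begin{proof}
The map $u$ vanishes for $r\ge|t|+R_0$. Since $|u|\le H\Omega$, we have $\|u(t)\|_{L^\infty}+\|u(t)\|_{L^4}\to0$ as $t\to\infty$. By conservation of energy, $\int|u|^2|\partial_tu|\,dx\to0$. Hence $\frac d{dt}\int u\,dx\to\mathcal K$, and so
\begin{equation}\label{K}
t^{-1}\int u(t,x)\,dx\to\mathcal K .
\end{equation}
Let $v_+$ be the limit of $u/\Omega$ at the point $T=\pi$, $\theta=0$. For $r\le t+R_0$ the distance to this point is $O(\jb{t-r}^{-1})$. Therefore
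\[
\int u\,dx=v_+\int_{r\le t+R_0}\Omega\,dx+O\Big(H\int_{r\le t+R_0}\Omega\jb{t-r}^{-\vartheta}dx\Big).
\]
The first integral on the right is comparable to $t\log t$, and the second is $O(t)$. Comparing with \eqref{K}, we get $v_+=0$ and then $|\mathcal K|\lesssim H$.
\end{proof}

Take $\chi\in C_c^\infty(\{r<R_0\})$ with $0\le\chi\le1$ and $\max\chi=1$. Let $G$ be the standard normal variable obtained by testing $\xi_3$ against a fixed Schwartz function. For $n\ge2$ and $\lambda\ge1$ put
\[
m(\zeta)=|\zeta|^{-2}\Big(\beta\big(\tfrac{|\zeta|}{2^n\lambda}\big)-\beta\big(\tfrac{|\zeta|}\lambda\big)\Big),\qquad z=m(D)(\xi_1+i\xi_2),\qquad z'=|D|z,
\]
and
\[
g_0=\epsilon'\chi\,(G+z),\qquad g_1=i\epsilon'\chi z' .
\]
These data have the form \eqref{data}, with a rapidly decreasing symbol satisfying $|a|_{1/2,k}\le C_k\epsilon'$ uniformly in $n$ and $\lambda$. We fix $\epsilon'=\epsilon/C_k$. At each point,
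\[
\E[zz']=0,\qquad\E[\bar zz']=J_n:=2(2\pi)^{-3}\int|\zeta|m^2\,d\zeta .
\]
The number $J_n$ does not depend on $\lambda$, and $J_n\gtrsim n$.

Fix $n$, condition on $G$, and let $\lambda\to\infty$. The field $z$ has pointwise variance $O(\lambda^{-1})$, and $z'$ has pointwise variance $O(\lambda)$. We need the following four limits, where $\varphi$ is any fixed test function.
\begin{itemize}
\item $\|\chi z\|_{L^\infty}\to0$ in probability, since $\E\|\chi z\|_{W^{1/4,20}}\lesssim\lambda^{-1/4}$.
\item $\E\int\chi|z|^2|z'|\,dx\lesssim\lambda^{-1/2}\to0$.
\item $\int\varphi z'\,dx\to0$ in $L^2(\Prob)$, since its variance is a multiple of $\int|\hat\varphi|^2|\zeta|^2m^2$.
\item The variances of $\int\varphi\bar zz'\,dx$ and $\int\varphi zz'\,dx$ tend to zero. By Wick's formula they are bounded by a constant times $\sup(|\zeta|^2m^2)\int m^2\lesssim\lambda^{-3}$.
\end{itemize}

If $|\epsilon'G|>1$, then with probability tending to one $g_0$ does not take values in the disc, and there is no solution. If $|\epsilon'G|<1$, we expand $\Phi(g_0)$ and $\Psi(g_0)$ to first order about the real function $h=\epsilon'G\chi$. By the four limits, only the means of the terms containing $\bar zz'$ and $z\bar z'$ survive. Since $\partial_{\bar u}\Phi=\partial_u\Psi=2u(1-|u|^2)^{-3}$, we obtain
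\[
\mathcal K\longrightarrow4i\epsilon'^2J_n\int\frac{\chi^2h}{(1-h^2)^3}\,dx\qquad\text{in probability}.
\]
The modulus of this limit is at least $4\epsilon'^3J_n|G|\int\chi^3$. Choose $n$ so large that the latter exceeds $2C(\vartheta,R_0)H$ with probability at least $1-p/2$. Then choose $\lambda$ large. Lemma \ref{charge} completes the proof. \qed

\section{Proof of the technical estimates}\label{sec:tech}

\subsection{The linear estimates}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $w=P_Kw$, and let $(K,M)$ be any cell, with weights $\rho,\lambda$. Then
\begin{equation}\label{crude}
\|w\|_{X^\alpha}\lesssim\rho^{1/2}\lambda^\alpha\big(\|w\|+\rho^{-1}\|\cL w\|\big).
\end{equation}
To see this, bound the piece of $w$ in the cell $(K,M')$ by $\|w\|$ if $M'\le M$, and by $\rho'^{-1}\|\cL w\|$ if $M'>M$. Both sums are geometric, because $\alpha<\frac12$. Taking $M=1$, we get
\begin{equation}\label{free}
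\|\cS P_K(h_0,h_1)\|_{X^\alpha}\lesssim K^{1/2+\alpha}\big(\|P_Kh_0\|_{L^2}+K^{-1}\|P_Kh_1\|_{L^2}\big).
\end{equation}
Summing in $K$ gives the bound for $\cS$.

Next let $h$ have spectrum in the cell $(K,M)$. If $M=1$, then $K\|\cI h\|+\|\cL\cI h\|\lesssim\|h\|$, and \eqref{crude} gives $\|\cI h\|_{X^\alpha}\lesssim\rho^{-1/2}\lambda^\alpha\|h\|$. If $M\ge2$, put $w=\cL^{-1}h$, so that $\cI h=\psi w-\cS(w[0])$. By \eqref{cell} we have $\rho\|\psi w\|+\|\cL(\psi w)\|\lesssim\|h\|$. Thus \eqref{crude} gives the same bound for $\psi w$. By \eqref{free} and $\lambda^2\le2K\rho$,
\[
\|\cS(w[0])\|_{X^\alpha}\lesssim K^{\alpha-1/2}\lambda\rho^{-1}\|h\|\lesssim\rho^{-1/2}\lambda^\alpha\|h\| .
\]
Summing over the cells gives $\cI:N^\alpha\to X^\alpha$.

To invert $1-\cI B$, let $\cW$ be the space with norm
\[
\sum_KK^{\alpha-1/2}\sup_{|T|\le2\pi}e^{-\Theta|T|}\big(K\|P_Kw(T)\|_{L^2}+\|P_K\partial_Tw(T)\|_{L^2}\big).
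\]
By \eqref{cell}, $X^\alpha\subset\cW$. Multiplication by a smooth function $\varphi$ is bounded on $H^{\pm1}$, so $\|P_K\varphi P_{K'}\|_{L^2\to L^2}\lesssim\min(K/K',K'/K)$. It follows that
\[
\sum_KK^{\alpha-1/2}\sup_{|T|\le2\pi}e^{-\Theta|T|}\|P_KBw(T)\|_{L^2}\lesssim\|w\|_\cW ,
\]
uniformly in $\Theta$. Integration in time now gives $\|\cI B\|_{\cW\to\cW}\lesssim\Theta^{-1}$. So $1-\cI B$ has a bounded inverse $\cG$ on $\cW$ once $\Theta$ is fixed large. Since $\sum_M\rho^{-1/2}\lambda^\alpha\lesssim K^{\alpha-1/2}$, the same display shows that $B:\cW\to N^\alpha$ is bounded. Hence $\cG=1+\cI B\cG$ is bounded on $X^\alpha$.

Finally, $\cG_y=(1-\cI\tau_yB\tau_y^{-1})^{-1}$. The coefficients of $\tau_yB\tau_y^{-1}$ depend smoothly on $y$, so this operator is smooth in $y$ as a map from $X$ to $N$. Inversion is smooth, and the last assertion follows.
\end{proof}

\subsection{The multilinear estimates}
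For a function $\varphi$ of finite spectrum, let $\|\varphi\|_\cM$ be the least constant such that
\[
\|\varphi h\|_X\le\|\varphi\|_\cM\|h\|_X,\qquad\|\varphi h\|_N\le\|\varphi\|_\cM\|h\|_N,\qquad\|h\,\cL\varphi\|_N\le\|\varphi\|_\cM\|h\|_X
\]
for all $h$ of finite spectrum.

\begin{lemma}\label{algebra}
We have $\|\Pi_\cc w\|_\cM\lesssim\rho^{1/2}\lambda^\kappa|w|_\cc$, and $\|\varphi_1\varphi_2\|_\cM\lesssim\|\varphi_1\|_\cM\|\varphi_2\|_\cM$.
\end{lemma}

\begin{proof}
Suppose that the frequencies $(\tau_1,n_1)$ and $(\tau_2,n_2)$ contribute to the frequency $(\tau_3,n_3)$ in a product. By \eqref{CG}, the three numbers $n_i$ satisfy the triangle inequalities, and so do the $|\tau_i|$. Put $l_i=|\tau_i|+n_i$ and $m_i=1+\big||\tau_i|-n_i\big|$. For $\{i,j,k\}=\{1,2,3\}$ we get
\begin{equation}\label{tri}
l_i\le l_j+l_k,\qquad m_i\le m_j+l_k .
\end{equation}
If $l_k\le l_j$, this gives $l_im_i\le4l_jm_jl_k$. By symmetry in $j$ and $k$, the weights of the three cells always satisfy
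\begin{equation}\label{peetre}
\rho_i\lesssim\rho_j\rho_k .
\end{equation}
Moreover $n_3/n_1$ and $m_3/m_1$ lie between $(2l_2)^{-1}$ and $2l_2$. So for fixed cells $\cc_1,\cc_2$, only $O(\log^2\lambda_2)=O(\lambda_2^\kappa)$ cells $\cc_3$ occur.

Let $h_1=\Pi_{\cc_1}h$ and $\varphi=\Pi_{\cc_2}w$. The three instances of \eqref{peetre} read
\[
\rho_3^{1/2}\lesssim\rho_1^{1/2}\rho_2^{1/2},\qquad\rho_3^{-1/2}\lesssim\rho_1^{-1/2}\rho_2^{1/2},\qquad\rho_3^{-1/2}\lesssim\rho_1^{1/2}\rho_2^{-1/2}.
\]
Combine the first two with $\|\varphi h_1\|\le\|\varphi\|_{L^\infty}\|h_1\|$, and the third with $\|h_1\cL\varphi\|\le\|\cL\varphi\|_{L^\infty}\|h_1\|$. Summing over $\cc_3$ and $\cc_1$ gives the first assertion.

For the second assertion, only the third inequality in the definition of $\cM$ needs proof. Since $\cL$ has order two and $\cL1=1$,
\begin{align*}
h\,\cL(\varphi_1\varphi_2)={}&\cL(\varphi_1\varphi_2h)-\varphi_1\cL(\varphi_2h)-\varphi_2\cL(\varphi_1h)+\varphi_1\varphi_2\cL h\\
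&+\varphi_1h\,\cL\varphi_2+\varphi_2h\,\cL\varphi_1-\varphi_1\varphi_2h .
\end{align*}
Each term on the right is bounded in $N$ by $C\|\varphi_1\|_\cM\|\varphi_2\|_\cM\|h\|_X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multi}]
The expressions $a_*\cT_2$ and $a_*\cT$ are linear combinations of monomials
\[
\varphi_1\cdots\varphi_i\,\cL(\varphi_{i+1}\cdots\varphi_j).
\]
Each factor is one of the arguments, one of the smooth functions $a_*,\Omega,v_*$, or a complex conjugate of these. For factors of finite spectrum and any $l\le j$,
\begin{equation}\label{mono}
\|\varphi_1\cdots\varphi_i\,\cL(\varphi_{i+1}\cdots\varphi_j)\|_N\lesssim\|\varphi_l\|_X\prod_{l'\ne l}\|\varphi_{l'}\|_\cM .
\end{equation}
If $l>i$, this follows from the first two inequalities defining $\cM$ and from $\cL:X\to N$. If $l\le i$, it follows from the first and third, together with the second assertion of Lemma \ref{algebra}.

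Now expand all factors into cells. We have $\sum_\cc\|\Pi_\cc w\|_X\lesssim\|w\|_X$ and $\sum_\cc\|\Pi_\cc w\|_\cM\lesssim\|w\|_Y$. So \eqref{mono} and Proposition \ref{linear} give absolute convergence and \eqref{M1}.

For \eqref{M2}, consider one term of the expansion. Let $\lambda_*$ be the largest weight $\lambda$ among the factors coming from $w$. By \eqref{tri}, every output cell has $\lambda\lesssim\lambda_*\prod\lambda_l$, the product running over the smooth factors. Apply \eqref{mono} with the factor of weight $\lambda_*$ in $X$. The extra powers $\lambda_l^\delta$ are harmless, because the pieces of a smooth function decay faster than any power of $\lambda$. Summing gives \eqref{M2}.

Finally, conjugation by $\tau_y$ replaces $\cG$ by $\cG_y$ and each smooth factor $\varphi$ by $\tau_y\varphi$. The map $y\mapsto\tau_y\varphi$ is smooth with values in $Y$. The last assertion therefore follows from \eqref{mono} and Proposition \ref{linear}.
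\end{proof}

\subsection{Dependence on a parameter}

\begin{proof}[Proof of Lemma \ref{param}]
Let $\sigma\in C_c^\infty(\R)$ be even. As a function of the distance $\theta$, the kernel of $\sigma(\Lambda/d)$ on $S^3$ is
\[
\sum_{n\ge1}\sigma(n/d)\,\frac{n\sin n\theta}{\sin\theta}=-\frac1{2\sin\theta}\,\partial_\theta\sum_{n\in\mathbf Z}\sigma(n/d)e^{in\theta}.
\]
By Poisson summation this is $O\big(d^2(1+d\theta)^{-4}/\sin\theta\big)$. It is therefore bounded in $L^1(\sin^2\theta\,d\theta)$, uniformly in $d$. Taking $\sigma=\beta$, we see that $\cV_d$ is uniformly bounded in the supremum norm, for functions with values in any Banach space. Taking $\sigma(x)=x^{-\nu}(\beta(x)-\beta(2x))$ and summing over dyadic scales, we get
\begin{equation}\label{jackson}
\sup_y\|(1-\cV_d)F\|\lesssim d^{-\nu}\sup_y\|\Lambda_y^\nu F\| ,
\end{equation}
again in any Banach space.

Put $e_i(d)=\sup_y\|(1-\cV_d)U^i\|_X$. Let $\cN_j^d(y)$ be the result of applying $\cV_d$ to the function $y\mapsto\cN_{j,y}$, and define
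\[
\mathcal P(y)=\sum_{j=2,3}\cN_j^d(y)\big(\cV_dU^i(y),\dots,\cV_dU^i(y)\big).
\]
This is a polynomial in $y$ of degree at most $4(2d-2)$, so $\cV_{8d}\mathcal P=\mathcal P$. We have $\|\cV_dU^i\|_Y\lesssim\epsilon_*$. Hence \eqref{M1}, and \eqref{jackson} applied to $\cN_{j,y}$, give
\[
\|\cN_y(U^i(y))-\mathcal P(y)\|_X\lesssim\epsilon_*e_i(d)+d^{-\nu}\Gamma_0 .
\]
Using \eqref{jackson} for $F$ as well, we obtain
\[
e_{i+1}(8d)\lesssim\Gamma_0(\mu/d)^\nu+\epsilon_*e_i(d),\qquad i\le m .
\]
For $d\le4$ we simply have $e_{i+1}(d)\lesssim\Gamma_0$. Thus $\mathsf e_i=\sup_d(d/\mu)^\nu e_i(d)$ satisfies $\mathsf e_0=0$ and $\mathsf e_{i+1}\le C\Gamma_0+C\epsilon_*\mathsf e_i$. The lemma follows if $C\epsilon_*\le\frac12$.
\end{proof}

\subsection{Regularity of the background at infinity}\label{sec:background}
We prove Proposition \ref{regular}, writing $u$ for $u_*$. By time reversal it suffices to consider $t\ge0$. Let $Z$ range over the generators of translations, rotations, boosts and dilations of $\R^{3+1}$. We use the standard pointwise inequality \cite{So}
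\begin{equation}\label{vf}
\jb{t+r}\big(|(\partial_t+\partial_r)u|+|\nabla_{\!\mathrm{ang}}u|\big)+\jb{t-r}\,|(\partial_t-\partial_r)u|\lesssim\sum_Z|Zu| ,
\end{equation}
where $\nabla_{\!\mathrm{ang}}$ is the part of the spatial gradient tangent to the spheres $r=\mathrm{const}$. Tangent vectors to $\Hyp$ are measured in the hyperbolic metric.

\medskip\noindent\textbf{Step 1: (a) implies (b).}
We use the global regularity and weak stability parts of Tataru's theorem \cite{Ta}, in the following form. Let $\mathsf M\subset\R^m$ be a closed manifold. There is $\sigma\in(1,\frac32)$ such that smooth $\mathsf M$-valued data, equal to a given constant outside a compact set and sufficiently small in $\dot H^{3/2}\times\dot H^{1/2}$, have global smooth evolutions, and any two of these satisfy
\begin{equation}\label{tataru}
\sup_t\|U[t]-U'[t]\|_{\dot H^\sigma\times\dot H^{\sigma-1}}\lesssim\|U[0]-U'[0]\|_{\dot H^\sigma\times\dot H^{\sigma-1}}.
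\end{equation}

Let $\pi:\Hyp\to\mathsf M\subset\R^m$ be a Riemannian covering of an isometrically embedded closed hyperbolic surface, and let $U=\pi\circ u$. At $t=0$ we have $\partial U=\sum_i\phi^i\mathsf E_i(u)$, where the images $\mathsf E_i$ of the frame vectors are bounded and Lipschitz on $\Hyp$. Thus $\mathsf E_i(u)$ is bounded in $L^\infty\cap\dot W^{1,3}$. Such a function is a multiplier on $L^2$ and on $\dot H^1$, hence on $\dot H^{1/2}$. So \eqref{small} makes $U[0]$ small. The global solution $U$ lifts to $\Hyp$, and $|\partial u|=|\partial U|$.

Compose $U$ with the flow of $Z$ for a small parameter. The resulting wave maps have small data, which depend smoothly on the parameter. Taking difference quotients in \eqref{tataru}, we get
\begin{equation}\label{ZU}
\sup_t\|(ZU)[t]\|_{\dot H^\sigma\times\dot H^{\sigma-1}}<\infty\qquad\text{for all }Z .
\end{equation}
We claim that $\|\partial U(t)\|_{L^6}\lesssim t^{-2/3}$ for $t\ge1$. This gives (b).

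By conservation of energy and finite speed of propagation, $\|ZU\|_{L^2}\lesssim t$. By \eqref{ZU}, $\|ZU\|_{L^q}\lesssim1$ for some $q\in(6,\infty)$. Interpolation gives $\|ZU\|_{L^6}\lesssim t^{1/3}$. By \eqref{vf}, the claim follows in the region $r\le t/2$.

For $r\ge t/2$, let $h_\lambda$ be the radial Littlewood--Paley piece of $\partial U(t)$ at frequency $\lambda\in2^{\mathbf Z}$. Let $\mathsf R$ range over the rotation fields. Energy conservation and \eqref{ZU} give
\[
\|h_\lambda\|_{L^2}\lesssim\min(1,\lambda^{-\sigma}),\qquad\|h_\lambda\|_{L^2}+\|\mathsf Rh_\lambda\|_{L^2}\lesssim\lambda^{1-\sigma}.
\]
The trace inequality $r^2\|h(r\,\cdot)\|_{L^2(S^2)}^2\le2\|h\|_{L^2}\|\nabla h\|_{L^2}$ then yields $\|h_\lambda(r\,\cdot)\|_{H^1(S^2)}\lesssim r^{-1}\lambda^{3/2-\sigma}$. On the sphere we have $\|h\|_{L^6}^6\lesssim\|h\|_{H^1}^4\|h\|_{L^2}^2$. Integrating in $r$, we obtain
\[
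\|h_\lambda\|_{L^6(r\ge t/2)}\lesssim t^{-2/3}\lambda^{1-2\sigma/3}\min(1,\lambda^{-\sigma/3}).
\]
This is summable in $\lambda$, because $1<\sigma<\frac32$. The claim is proved.

\medskip\noindent\textbf{Step 2: an energy inequality.}
From now on assume (b). Let $\bD$ be the covariant derivative on $u^*T\Hyp$. We work on $\R\times\Sigma$, with $(\Sigma,\mathfrak m)=(\R^3,0)$ or $(S^3,1)$, and put $\mathbf L=\bD_0^2-\bD^i\bD_i+\mathfrak m$. Let $\varphi\ge0$ be a $1$-Lipschitz function on $\Sigma$. Let $W$ be a smooth section, or a finite family of sections, with compact support in the closed region between the graphs of $0$ and $\varphi$. Suppose that in this region the curvature of $\bD$ is bounded by $q$, and $|\mathbf LW|\le q|W|+h$. Then
\begin{equation}\label{energy}
\sup_{t\ge0}\|W\|_{L^6(\text{graph of }\min(t,\varphi))}\lesssim\big(e(0)+\|h\|_{L^1L^2}\big)\exp\big(C\|q\|_{L^1L^3}\big).
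\end{equation}
Here graphs carry the measure of $\Sigma$. The quantity $e(t)^2$ is the energy flux through the graph of $\varphi_t=\min(t,\varphi)$, namely
\[
e(t)^2=\frac12\int_\Sigma\Big(\sum_i|\bD_iW+\partial_i\varphi_t\,\bD_0W|^2+(1-|\nabla\varphi_t|^2)|\bD_0W|^2+\mathfrak m|W|^2\Big).
\]
Indeed, by the inequalities of Kato and Sobolev, $e(t)$ controls the $L^6$-norm of $W$ on the graph. It also controls the $L^2$-norm of $\bD W$ on the flat part of the graph. The energy identity gives
\[
e(t)^2\le e(0)^2+C\int_0^t\big(\|q\|_{L^3}\,e+\|h\|_{L^2}\big)\,e\,dt',
\]
and Gronwall's inequality gives \eqref{energy}.

\medskip\noindent\textbf{Step 3: the fields $Zu$.}
Each $W=Zu$ solves the linearized equation on $\R^{3+1}$. That is, $\mathbf LW$ is a contraction of the curvature of $\Hyp$ with $W$ and $\partial^\alpha u\otimes\partial_\alpha u$. So \eqref{energy} applies with $h=0$ and $q=C|\partial u|^2\in L^1L^3$. The level sets $\Sigma_T$ of $T\in[0,\pi)$ are spacelike graphs over $\R^3$. Take for $\varphi$ the minimum of such a graph and a constant $t_*$, and let $t_*\to\infty$. This gives
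\begin{equation}\label{hyp}
\sup_{0\le T<\pi}\int_{\Sigma_T}|Zu|^6\,dx<\infty .
\end{equation}

By conformal covariance, $\tilde W_Z=Zu/\Omega$ solves an equation of the same form on $\cO^+=\cO\cap\{T\ge0\}$, with $\mathfrak m=1$ and with contractions taken in the metric of the cylinder. Up to constants, a null frame for that metric is
\[
\jb{t+r}^2(\partial_t+\partial_r),\qquad\jb{t-r}^2(\partial_t-\partial_r),\qquad\Omega^{-1}\nabla_{\!\mathrm{ang}} .
\]
By \eqref{vf}, the derivative of $u$ along the first vector is $O(\jb{t+r}\sum|Zu|)$. The derivatives along the others are $O(\jb{t-r}\sum|Zu|)$. The first vector occurs at most once in each component of the curvature of $\bD$, and at most once in each term of $\partial^\alpha u\otimes\partial_\alpha u$. We may therefore take
\[
q=C\Omega^{-1}\sum_Z|Zu|^2 .
\]
On $\Sigma_T$ the measure of $S^3$ is at most $C\Omega^3dx$. Hence \eqref{hyp} shows that $q\in L^\infty_TL^3(\cO^+)$. Now apply \eqref{energy} on the cylinder, with $\varphi$ the graph of $\{t=t_*\}$; the sections vanish near the point $T=0$, $\theta=\pi$. Letting $t_*\to\infty$, we obtain
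\begin{equation}\label{W6}
\tilde W_Z\in L^\infty_TL^6(\cO^+).
\end{equation}

\medskip\noindent\textbf{Step 4: higher derivatives.}
Let $e_0=\partial_T$, and let $e_1,e_2,e_3$ generate the rotations $\tau_y$. These Killing fields form a frame on the cylinder. They are conformal Killing fields of Minkowski space. Hence they are linear combinations of the $Z$ and of the fields $2x_\alpha x^\beta\partial_\beta-x^\beta x_\beta\partial_\alpha$. The functions $\Omega x_\alpha$ and $\Omega x^\beta x_\beta$ are smooth on the cylinder; for instance $\Omega t=\sin T$ and $\Omega(r^2-t^2)=\cos T-\cos\theta$. Consequently
\begin{equation}\label{frame}
e_\alpha u=\sum_Zc_{\alpha Z}\tilde W_Z,\qquad c_{\alpha Z}\in C^\infty(\R\times S^3).
\end{equation}

Commute the equation for $\tilde W_Z$ with $j$ derivatives $\bD_{e_\alpha}$. The curvature of $\Hyp$ is parallel. So by \eqref{frame}, the right side is a sum of cubic expressions, with bounded coefficients, in covariant derivatives of the $\tilde W_Z$ of total order at most $j$.

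Assume that all derivatives of order less than $j$ lie in $L^\infty_TL^6(\cO^+)$. A term containing a derivative of order $j$ has coefficient $O(\sum|\tilde W_Z|^2)$, which lies in $L^\infty_TL^3$. All other terms lie in $L^\infty_TL^2$. Hence \eqref{energy} puts the derivatives of order $j$ in $L^\infty_TL^6(\cO^+)$. Starting from \eqref{W6}, we obtain this for all $j$.

Away from the point $T=0$, $\theta=\pi$, near which everything vanishes, $\cO^+$ is a four-dimensional Lipschitz domain. By the inequalities of Kato and Morrey, all covariant derivatives of the $\tilde W_Z$ are bounded. By \eqref{frame}, the same holds for $du$. Thus $u$ takes values in a compact subset of the disc, and it extends smoothly to the cylinder.

Finally, let $\tilde Q$ be the null form of the cylinder. By \eqref{WM}, the function $v_*=u/\Omega$ solves on $\cO$ the linear equation
\[
\cL v_*=-\frac{2\tilde Q(u,u)}{1-|u|^2}\,\bar v_* .
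\]
Its data are smooth on $S^3$, and its coefficient extends smoothly to $\R\times S^3$. The solution of the extended linear problem is smooth. By finite speed of propagation it equals $v_*$ on $\cO$. This proves Proposition \ref{regular}. \qed

\end{document}
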